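\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assump}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{S^{N-1}}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}
\title{\bf A short proof of the uniqueness and stability\\ of propagating terraces in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giletti and Rossi proved that a propagating terrace of a spatially periodic multistable equation in $\R^N$ is unique when its speeds do not vanish, and that terraces determine how solutions of the Cauchy problem spread. We give a short proof in which a solution is compared with one unperturbed front at a time, so that no sub or supersolution has to be assembled from the fronts. For planar-like initial data, the argument also covers zero speeds. For compactly supported data, it gives a recursive formula for the spreading shapes. The formula holds whenever the stable states are ordered or the platforms are the same in all directions, and it requires no regularity of the Wulff shapes.
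\end{abstract}

\noindent\emph{Keywords.} Reaction-diffusion equation; Periodic medium; Propagating terrace; Liouville property; Wulff shape

\smallskip
\noindent\emph{MSC 2020.} Primary: 35K57; Secondary: 35C07, 35B40.

\section{Introduction}\label{sec:intro}

We consider the equation
\begin{equation}\label{eq:main}
\partial_t u=\dv(A(x)\nabla u)+f(x,u),\qquad x\in\R^N,
\end{equation}
where the matrix field $A$ is smooth and uniformly elliptic and $f$ is of class $C^1$. Both are periodic in $x$, which always means $\Z^N$-periodic. Given a periodic steady state $p$, let $\lambda_p$ and $\vp_p>0$, with $\max\vp_p=1$, be the periodic principal eigenvalue and eigenfunction of
$$\mathcal L_p:=\dv(A(x)\nabla\,\cdot\,)+\partial_uf(x,p(x)),$$
so that $\mathcal L_p\vp_p=\lambda_p\vp_p$. The state $p$ is \emph{linearly stable} if $\lambda_p<0$ and \emph{linearly unstable} if $\lambda_p>0$. We work in the multistable setting of \cite{GR}.

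\begin{assump}\label{ass:multi}
The function $0$ and a function $\ol p>0$ are linearly stable periodic steady states, and $\lambda_p\neq0$ for every periodic steady state $0\le p\le\ol p$.
\end{assump}

Unless stated otherwise, solutions take their values between $0$ and $\ol p$, and initial data are measurable. A solution is \emph{entire} if it is defined for all $t\in\R$. The \emph{basin of attraction} of $p$ consists of the initial data whose solutions converge uniformly to $p$ as $t\to+\infty$.

\begin{defi}[Pulsating travelling front]
Let $a>b$ be periodic steady states. A front connecting $a$ to $b$, with direction $e\in\Sph$ and speed $c\in\R$, is an entire solution $w(t,x)=U(x,x\cdot e-ct)$ whose profile $U(x,z)$ is periodic in $x$ and satisfies, for all $x$ and $z$,
$$U(x,-\infty)=a(x)>U(x,z)>b(x)=U(x,+\infty).$$
\end{defi}

\begin{defi}[Propagating terrace]
A terrace $((q_k)_{0\le k\le K},(U_k)_{1\le k\le K})$ connecting $q_0$ to $q_K$ in the direction $e$ consists of periodic steady states $q_0>\dots>q_K$, called its platforms, and of the profiles $U_k$ of fronts connecting $q_{k-1}$ to $q_k$ in the direction $e$, with speeds $c_1\le\dots\le c_K$.
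\end{defi}

Terraces go back to Fife and McLeod \cite{FM}. For periodic equations on the line, their existence, uniqueness and attractiveness were studied by intersection number arguments in \cite{DGM,GM}. These arguments are not available when $N\ge2$. In that case existence is due to Giletti and Rossi; we quote it in the form given in \cite[Theorem 1.3]{GR}.

\begin{theo}[\cite{GR20}]\label{th:existence}
Under Assumption~\ref{ass:multi}, each direction admits a terrace connecting $\ol p$ to $0$.
\end{theo}

Uniqueness and spreading were then established in \cite{GR}, and we know of no other proof in this generality. The method there is to perturb all the fronts of a terrace and glue them into one generalised supersolution. Uniqueness follows by sliding a front under this function, letting the perturbation vanish, and invoking unique continuation. A second gluing gives the planar spreading speeds. It needs strictly monotone profiles, hence non-zero speeds.

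The purpose of this paper is to show that none of these constructions is needed. We use instead a Liouville property of a single front connecting $a$ to $b$: an entire solution that lies below $a$, and is faster than the front in the past, lies below $b$. For uniqueness, it is enough to compare the lowest front of one terrace with one well chosen front of the other. For spreading, we first pass to an entire solution, and only then go down the terrace, one platform after another.

Several ingredients are borrowed. The maximum principle near stable states and the sliding of one front against another are classical, see \cite{BN,BH}. The Liouville property is a variant of Rossi's comparison principle \cite[Lemma 2.2]{R17}. The idea of extracting an almost planar entire solution at points where spreading fails also comes from \cite{R17}; it is used in \cite{GR} for compactly supported data, and \cite{R26} surveys its recent developments. We prove everything that we use, apart from standard parabolic theory. Theorem~\ref{th:existence} serves only to verify Assumption~\ref{ass:chain} below when the stable states are ordered.

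\section{Statement of the main results}\label{sec:results}

\subsection{Uniqueness of the terrace}

The first statement is Theorem 2.1 of \cite{GR}.

\begin{theo}\label{th:unique}
Let Assumption~\ref{ass:multi} hold, and let $\T=((q_k)_{0\le k\le K},(U_k))$ and $\T'=((q'_k)_{0\le k\le K'},(U'_k))$ be terraces connecting $\ol p$ to $0$ in the same direction. If no speed of $\T$ is zero, then $K'=K$, the platforms coincide, and there are $\xi_1,\dots,\xi_K\in\R$ such that $U'_k(x,z)\equiv U_k(x,z+\xi_k)$.
\end{theo}

\subsection{Planar-like initial data}

Given sets $D_t\subset\R^N$, we write
\begin{align*}
u\preceq p\ \text{ in }D_t\qquad&\text{if}\qquad\limsup_{t\to+\infty}\ \sup_{x\in D_t}\big(u(t,x)-p(x)\big)\le0,\\
u\succeq p\ \text{ in }D_t\qquad&\text{if}\qquad\liminf_{t\to+\infty}\ \inf_{x\in D_t}\big(u(t,x)-p(x)\big)\ge0.
\end{align*}

\begin{theo}\label{th:planar}
Let Assumption~\ref{ass:multi} hold, and consider a terrace connecting $\ol p$ to $0$ in the direction $e$, with platforms $q_0,\dots,q_K$ and speeds $c_1,\dots,c_K$. Let $\eta>0$ be such that $\eta$ is in the basin of attraction of $0$ and $\ol p-\eta$ is in that of $\ol p$. If the initial datum $0\le u_0\le\ol p$ of a solution $u$ satisfies
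$$\liminf_{x\cdot e\to-\infty}\big(u_0(x)-\ol p(x)\big)>-\eta,\qquad\limsup_{x\cdot e\to+\infty}u_0(x)<\eta,$$
then, for all $\eps>0$ and $1\le k\le K$,
$$u\succeq q_{k-1}\ \text{ in }\{x\cdot e\le(c_k-\eps)t\},\qquad u\preceq q_k\ \text{ in }\{x\cdot e\ge(c_k+\eps)t\}.$$
\end{theo}

Thus $u-q_k\to0$ uniformly in $\{(c_k+\eps)t\le x\cdot e\le(c_{k+1}-\eps)t\}$. For non-zero speeds, this is Theorem 2.2 of \cite{GR}. The case of zero speeds was left open in \cite[Remark 2.3]{GR}.

\subsection{Compactly supported initial data}

We treat the two situations considered in \cite{GR} under a common, weaker hypothesis.

\begin{assump}\label{ass:chain}
Assumption~\ref{ass:multi} holds, and there are linearly stable periodic steady states $\ol p=p_0>\dots>p_M=0$ such that:
\begin{itemize}
\item for all $1\le k\le M$ and $e\in\Sph$, some terrace $\T_k^e$ connecting $p_{k-1}$ to $0$ in the direction $e$ has all its platforms among the $p_j$;
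\item denoting by $\gamma_k(e)$ the speed of the uppermost front of $\T_k^e$, one has $\gamma_1(e)>0$ for all $e$.
\end{itemize}
\end{assump}

Platforms are always linearly stable, by Lemma~\ref{lem:stable} below. The first condition therefore holds if the terraces connecting $\ol p$ to $0$ have the same platforms in all directions. By Theorem~\ref{th:existence}, it also holds if the stable periodic steady states between $0$ and $\ol p$ form a finite ordered family.

The \emph{Wulff shape} of a function $g:\Sph\to\R$ is
$$W_g:=\{x\in\R^N\ |\ x\cdot e\le g(e)\text{ for all }e\in\Sph\}.$$
Starting from $S_0:=\{0\}$, we define compact convex sets $S_0\subset S_1\subset\dots\subset S_M$ by
\begin{equation}\label{eq:S}
S_k:=W_{g_k},\qquad g_k:=\max\{h_{k-1},\gamma_k\},\qquad\text{where}\quad h_j(e):=\max_{x\in S_j}x\cdot e.
\end{equation}

\begin{theo}\label{th:compact}
Let Assumption~\ref{ass:chain} hold. Let $u$ be a solution with a compactly supported initial datum $0\le u_0\le\ol p$, such that $u(t,\cdot)\to\ol p$ locally uniformly as $t\to+\infty$. Then, for all $\eps\in(0,1)$ and $1\le k\le M$,
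$$u\succeq p_{k-1}\ \text{ in }(1-\eps)tS_k,\qquad u\preceq p_k\ \text{ in }\R^N\setminus(1+\eps)tS_k.$$
\end{theo}

When the stable states are ordered, this settles the problem on spreading shapes posed at the end of \cite[Section 2]{GR}. To recover the formulas of that paper, let $\Gamma_k(e)$ be the speed of the front of $\T_1^e$ that connects a state $a\ge p_{k-1}$ to a state $b\le p_k$. It is called $c[p_k](e)$ in \cite{GR}. We also set $\Gamma_0:=0$.

\begin{cor}\label{cor:wulff}
Under Assumption~\ref{ass:chain}, one has $S_k=W_{\Gamma_k}$ for all $1\le k\le M$ in each of the following cases:
\begin{enumerate}[$(a)$]
\item every $p_j$ is a platform of $\T_1^e$, for every $e$;
\item for each $1\le j\le M-1$, either $\gamma_j>0$ on $\Sph$ and $W_{\gamma_j}$ is of class $C^1$, or $\gamma_j\le\Gamma_{j-1}$ on $\Sph$.
\end{enumerate}
\end{cor}

Case $(a)$ gives Theorem 2.5 of \cite{GR}. Case $(b)$ gives Theorem 2.7 of \cite{GR}, with one proviso: for those $\gamma_j$ that are not everywhere positive, the condition $\gamma_j\le\Gamma_{j-1}$ is used in the proof there but is not in the statement. We explain this in Section~\ref{sec:discussion}.

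\paragraph{Plan of the paper.}
Section~\ref{sec:planar} contains the Liouville property and the proofs of Theorems~\ref{th:unique} and~\ref{th:planar}. Theorem~\ref{th:compact} and its corollary are proved in Section~\ref{sec:compact}. Section~\ref{sec:discussion} compares our hypotheses with those of \cite{GR}.

\section{The planar case}\label{sec:planar}

\subsection{Preliminaries}

Let $w$ be a front connecting $a$ to $b$, with direction $e$, speed $c$ and profile $U$. Its limits are uniform, even if $c=0$ (cf.\ \cite[Proposition 3.5]{GR}):
\begin{equation}\label{eq:limits}
w-a\to0\ \text{ as }x\cdot e-ct\to-\infty,\qquad w-b\to0\ \text{ as }x\cdot e-ct\to+\infty.
\end{equation}
Indeed, along a subsequence of any sequence $(t_n,x_n)$, we can write $x_n=\ell_n+y_n$ with $\ell_n\in\Z^N$ and $y_n\to y$. Since $\nabla w$ is bounded, $w(t_n,x_n)=U(y,(\ell_n+y)\cdot e-ct_n)+o(1)$, and \eqref{eq:limits} follows from the limits of $U(y,\cdot)$. If $c\neq0$, then $U(x,z)=w((x\cdot e-z)/c,x)$, so $U$ is continuous and its shifts in $z$ correspond to translations of $w$ in time.

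Let $\mathcal P$ be a finite, strictly ordered family of periodic steady states between $0$ and $\ol p$. We call $\delta>0$ \emph{adapted} to $\mathcal P$ if distinct members of $\mathcal P$ differ everywhere by more than $2\delta$, and
$$|\partial_uf(x,s)-\partial_uf(x,p(x))|\le|\lambda_p|/2\qquad\text{for }p\in\mathcal P,\ |s-p(x)|\le\delta.$$
Every small $\delta$ is adapted. The function $\psi_p(t,x):=e^{\lambda_pt/2}\vp_p(x)$ solves
\begin{equation}\label{eq:lin}
\partial_t\psi=\mathcal L_p\psi-\tfrac12\lambda_p\psi.
\end{equation}
Where two solutions $v>w$ of \eqref{eq:main} both lie within $\delta$ of $p$, the mean value theorem shows that $v-w$ is a subsolution of \eqref{eq:lin} if $\lambda_p<0$, and a supersolution if $\lambda_p>0$. Each of these two facts yields one lemma. We recall that the weak maximum principle holds for bounded subsolutions in any open set $D\subset(s,T)\times\R^N$, with boundary values on $\partial D\cap\{t<T\}$.

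\begin{lem}\label{lem:comp}
Let $a>b$ be linearly stable periodic steady states, $\delta$ be adapted to them, and $v,w$ be entire solutions. Suppose that, at each point of some set $\{t<T\}$ where $v>w$, either both functions lie within $\delta$ of $a$ or both lie within $\delta$ of $b$. Then $v\le w$ in $\R\times\R^N$.
\end{lem}

\begin{proof}
Suppose that the open set $\{t<T,\ v>w\}$ is not empty, and let $D$ be one of its connected components. By continuity, the same state $p\in\{a,b\}$ serves throughout $D$. So $v-w$ is a bounded subsolution of \eqref{eq:lin} in $D$, and it vanishes on $\partial D\cap\{t<T\}$. With $C:=\max\ol p/\min\vp_p$, the maximum principle gives
$$v-w\le C\psi_p(t-s,x)\quad\text{in }D\cap\{t>s\},\qquad\text{for every }s<T.$$
Letting $s\to-\infty$ we get $v\le w$ in $D$, a contradiction. Hence $v\le w$ for $t<T$, and then for all $t$ by comparison.
\end{proof}

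The next lemma is the counter-propagation property of \cite{FZ,GR20}. It is derived in \cite{GR} from the theory of KPP equations; here is a direct proof.

\begin{lem}\label{lem:stable}
Under Assumption~\ref{ass:multi}, the intermediate platforms $q_1,\dots,q_{K-1}$ of a terrace are linearly stable.
\end{lem}

\begin{proof}
Otherwise $\lambda_q>0$ for some $q=q_k$ with $1\le k\le K-1$. Let $w^+>q>w^-$ be the two adjacent fronts, let $\delta$ be adapted to $\{q\}$, and set $m:=\delta\min\vp_q$. By \eqref{eq:limits}, after translating each front by a vector of $\Z^N$, we have $w^+<q+m/2$ for $x\cdot e\ge c_kt$, and $w^->q-m/2$ for $x\cdot e\le c_{k+1}t$. As $c_k\le c_{k+1}$, the difference $d:=w^+-w^-$ satisfies
\begin{equation}\label{eq:gap}
d(t,c_kte)<m\qquad\text{for all }t\ge0.
\end{equation}
The function $d$ is a positive solution of a linear parabolic equation with bounded coefficients, and $d(-1,\cdot)$ is bounded away from $0$ outside a slab $\{|x\cdot e|\le R\}$. By Harnack's inequality, $\kappa:=\inf d(0,\cdot)>0$. Since $\kappa<\delta$, there is $T>0$ with $\kappa e^{\lambda_qT/2}=\delta$. In the set $\{0<t<T,\ d<\kappa\psi_q\}$ we have $d<\delta$, so $w^\pm$ lie within $\delta$ of $q$ and $d$ is a supersolution of \eqref{eq:lin}. By the maximum principle this set is empty. Thus $d(T,\cdot)\ge\delta\vp_q\ge m$, contradicting \eqref{eq:gap}.
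\end{proof}

We can now prove the Liouville property. The speed of the front is allowed to vanish.

\begin{lem}\label{lem:liouville}
Let $a>b$ be linearly stable periodic steady states, connected by a front with direction $e$ and speed $c$. Let $\delta$ be adapted to them, $v$ be an entire solution, and $L\in\R$.
\begin{enumerate}[$(i)$]
\item If $v\le a$, and $v\le b+\delta$ in $\{t\le0,\ x\cdot e\ge\sigma t+L\}$ for some $\sigma>c$, then $v\le b$.
\item If $v\ge b$, and $v\ge a-\delta$ in $\{t\le0,\ x\cdot e\le\sigma t-L\}$ for some $\sigma<c$, then $v\ge a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be the front and $w_\ell(t,x):=w(t,x+\ell)$, $\ell\in\Z^N$. In case $(i)$, take $L'$ such that $w_\ell\ge a-\delta$ for $x\cdot e\le ct-L'$. For all sufficiently negative $t$ we have $\sigma t+L\le ct-L'$, so at every $x$ either $w_\ell\ge a-\delta$ or $v\le b+\delta$. If $v>w_\ell$ at such a point, then
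$$a-\delta\le w_\ell<v\le a\qquad\text{or}\qquad b<w_\ell<v\le b+\delta.$$
Lemma~\ref{lem:comp} gives $v\le w_\ell$, and we let $\ell\cdot e\to+\infty$. In case $(ii)$, the same reasoning with $v$ and $w_\ell$ exchanged gives $w_\ell\le v$, and we let $\ell\cdot e\to-\infty$.
\end{proof}

\subsection{Uniqueness of the terrace}

We first compare two fronts whose end states need not be the same.

\begin{prop}\label{pro:two}
Consider two fronts with the same direction. The first has profile $U$ and speed $c$, and connects linearly stable states $a>b$. The second has profile $V$ and speed $c'$, and connects $a'$ to $b'$, where
$$a'\le a,\qquad b'\le b,\qquad a'\not\le b.$$
Then $c'\le c$. If $c'=c\neq0$, then $V$ is a shift of $U$ in the variable $z$.
\end{prop}

\begin{proof}
Let $\delta$ be adapted to $\{a,b\}$. By \eqref{eq:limits}, the second front lies below $b+\delta$ when $x\cdot e-c't$ is large. It lies below $a$ everywhere, but not below $b$. Hence $c'\le c$ by Lemma~\ref{lem:liouville}$(i)$.

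Suppose that $c'=c\neq0$, and set $U_s(x,z):=U(x,z-s)$. Take $L$ such that $V\le b+\delta$ for $z\ge L$ and $U\ge a-\delta$ for $z\le-L$. As in the previous proof, Lemma~\ref{lem:comp} shows that
\begin{equation}\label{eq:strip}
V\le U_s\ \text{ for }s-L\le z\le L\qquad\Longrightarrow\qquad V\le U_s\ \text{ everywhere}.
\end{equation}
The closed set $\{s\ |\ V\le U_s\}$ therefore contains $(2L,+\infty)$. It is bounded from below because $V\not\le b$. Let $s^*$ be its minimum. If $V<U_{s^*}$ everywhere, then by continuity and periodicity the premise of \eqref{eq:strip} holds for some $s<s^*$, which is impossible. So the ordered solutions with profiles $V$ and $U_{s^*}$ touch at some point. They coincide before that time by the strong maximum principle, and afterwards by uniqueness for the Cauchy problem. As $c\neq0$, this means that $V\equiv U_{s^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
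All platforms are linearly stable, by Lemma~\ref{lem:stable}. We claim that, if two terraces with linearly stable platforms connect $\ol p$ to the same state in the same direction, and their last speeds $c_K$, $c'_{K'}$ are not both zero, then their lowest profiles agree up to a shift. The theorem follows by removing these profiles and iterating.

The claim is symmetric in the two terraces, so we may assume that $c_K\le c'_{K'}$. The profile $U'_{K'}$ connects $a':=q'_{K'-1}$ to $b':=q_K$. Since $q_K<a'\le q_0$, there is $k\in\{1,\dots,K\}$ with $a'\le q_{k-1}$ and $a'\not\le q_k$. Proposition~\ref{pro:two}, applied with $U=U_k$ and $V=U'_{K'}$, gives
$$c'_{K'}\le c_k\le c_K\le c'_{K'}.$$
These speeds are thus equal, hence non-zero. By the same proposition, $U'_{K'}$ is a shift of $U_k$. Their limits at $+\infty$ show that $k=K$.
\end{proof}

\subsection{Spreading of planar-like solutions}\label{sec:records}

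The Liouville property passes from fronts to terraces by iteration.

\begin{cor}\label{cor:liouville}
Consider a terrace in the direction $e$, with speeds $c_1,\dots,c_K$ and linearly stable platforms $q_0,\dots,q_K$. Let $\delta$ be adapted to the platforms, $v$ be an entire solution, $L\in\R$ and $1\le k\le K$.
\begin{enumerate}[$(i)$]
\item If $v\le q_0$, and $v\le q_k+\delta$ in $\{t\le0,\ x\cdot e\ge\sigma t+L\}$ for some $\sigma>c_k$, then $v\le q_k$.
\item If $v\ge q_K$, and $v\ge q_{k-1}-\delta$ in $\{t\le0,\ x\cdot e\le\sigma t-L\}$ for some $\sigma<c_k$, then $v\ge q_{k-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
In case $(i)$ we have $\sigma>c_j$ and $q_k+\delta\le q_j+\delta$ for all $j\le k$. So Lemma~\ref{lem:liouville}$(i)$ gives in turn $v\le q_1,\dots,v\le q_k$. In case $(ii)$, apply Lemma~\ref{lem:liouville}$(ii)$ to the fronts of index $K,K-1,\dots,k$.
\end{proof}

The entire solutions will be obtained as follows. Let $u$ solve the Cauchy problem, let $E\subset(0,+\infty)\times\R^N$, and let $\Phi(t,x)$ be bounded from above on $E\cap\{t\le T\}$ for each $T$, but not on $E$. For large $n$, choose a point $(t_n,x_n)$ of $E\cap\{t\le n\}$ where $\Phi$ is within $1$ of its supremum over this set. Then $t_n\to+\infty$, $\Phi(t_n,x_n)\to+\infty$, and
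\begin{equation}\label{eq:record}
t\le t_n\ \text{ and }\ \Phi(t,x)>\Phi(t_n,x_n)+1\qquad\Longrightarrow\qquad(t,x)\notin E.
\end{equation}
Write $x_n=\ell_n+y_n$ with $\ell_n\in\Z^N$ and $y_n\in[0,1)^N$. By parabolic estimates, along a subsequence,
\begin{equation}\label{eq:v}
y_n\to y,\qquad u(t_n+t,\ell_n+x)\to v(t,x)\ \text{ locally uniformly},
\end{equation}
where $v$ is an entire solution. We call the $(t_n,x_n)$ \emph{record points} of $\Phi$ on $E$.

\begin{prop}\label{pro:half}
Let Assumption~\ref{ass:multi} hold. Consider a terrace in the direction $e$, with platforms $q_j$ and speeds $c_j$, connecting a linearly stable state $q_0\le\ol p$ to $0$. Let $u$ be a solution with $u_0(x)\le\eta$ for $x\cdot e$ large, where the constant $\eta\ge0$ is in the basin of attraction of $0$. If $c_k<\sigma<\sigma'$, then
$$u\preceq q_0\ \text{ in }\{x\cdot e\ge\sigma t\}\qquad\Longrightarrow\qquad u\preceq q_k\ \text{ in }\{x\cdot e\ge\sigma't\}.$$
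\end{prop}

\begin{proof}
Let $\delta$ be adapted to the platforms. The bounded solution $\ol u$ with initial datum $\eta$ (which need not lie below $\ol p$) satisfies $\ol u\le\delta/2$ from some time $T_0>0$ on. Set
$$E:=\{t\ge T_0,\ u>q_k+\delta\},\qquad\Phi(t,x):=x\cdot e-\sigma t.$$
As $\delta$ can be arbitrarily small, it suffices to show that $\Phi$ is bounded from above on $E$.

The difference $u-\ol u$ solves a linear equation with bounded coefficients, so $u-\ol u\le C\exp(Ct-x\cdot e)$ for large $C$, by comparison. Since $u-\ol u>\delta/2$ on $E$, the function $\Phi$ is bounded from above on each set $E\cap\{t\le T\}$. Suppose that it is not bounded from above on $E$. Take record points, with $v$ and $y$ as in \eqref{eq:v}. We have
$$\Phi(t_n+t,\ell_n+x)=\Phi(t_n,x_n)+(x-y_n)\cdot e-\sigma t.$$
For fixed $(t,x)$ this tends to $+\infty$, so $v\le q_0$ by hypothesis. By \eqref{eq:record}, $v\le q_k+\delta$ when $t\le0$ and $(x-y)\cdot e>\sigma t+1$. Corollary~\ref{cor:liouville}$(i)$ yields $v\le q_k$. But $v(0,y)\ge q_k(y)+\delta$, because $(t_n,x_n)\in E$. This is a contradiction.
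\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:planar}]
The upper estimate is Proposition~\ref{pro:half} with $q_0=\ol p$. For the lower one, note that $\ol p-u$ solves \eqref{eq:main} with the reaction term $f(x,\ol p(x))-f(x,\ol p(x)-\cdot\,)$. This equation satisfies Assumption~\ref{ass:multi}, and $\eta$ is in the basin of attraction of its zero state. It has a terrace in the direction $-e$ with platforms $\ol p-q_K>\dots>\ol p-q_0$ and speeds $-c_K\le\dots\le-c_1$. The upper estimate for $\ol p-u$ is the lower estimate for $u$.
\end{proof}

\section{The compactly supported case}\label{sec:compact}

In this section Assumption~\ref{ass:chain} holds, $u$ is as in Theorem~\ref{th:compact}, and $\delta$ is any number adapted to $\{p_0,\dots,p_M\}$. We begin with a fact from \cite{R17} and \cite[Lemma 4.1]{GR}, which is another consequence of the Liouville property.

\begin{lem}\label{lem:lsc}
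If $\gamma_k>0$ on $\Sph$, then $\gamma_k$ is lower semi-continuous.
\end{lem}

\begin{proof}
Suppose that $e_n\to e$ and $\gamma_k(e_n)\to\sigma<\gamma_k(e)$. Shift the uppermost profile $V_n$ of $\T_k^{e_n}$ so that $V_n\ge p_{k-1}-\delta$ for $z\le0$, with equality at a point $(y_n,0)$, $y_n\in[0,1]^N$. Along a subsequence, $y_n\to y$ and the solutions $V_n(x,(x-y_n)\cdot e_n-\gamma_k(e_n)t)$ converge to an entire solution $v\ge0$. It satisfies $v\ge p_{k-1}-\delta$ for $(x-y)\cdot e<\sigma t$, and $v(0,y)=p_{k-1}(y)-\delta$. This contradicts Corollary~\ref{cor:liouville}$(ii)$ for the uppermost front of $\T_k^e$.
\end{proof}

In particular $\min\gamma_1>0$. Hence, for $k\ge1$, the origin is interior to $S_k$ and $g_k>0$.

\subsection{The upper bound}

\begin{proof}[Proof of the upper estimate in Theorem~\ref{th:compact}]
We argue by induction on $k$. Let $e\in\Sph$ and $\sigma>g_k(e)$. Then $u\preceq p_{k-1}$ in $\{x\cdot e\ge\sigma t\}$. This is trivial if $k=1$, and otherwise follows from the induction hypothesis, since $\sigma>h_{k-1}(e)$. We also have $\sigma>\gamma_k(e)$, so Proposition~\ref{pro:half} applies, with $\eta=0$, to the uppermost front of $\T_k^e$. The lower state of this front is at most $p_k$. Therefore
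\begin{equation}\label{eq:half}
u\preceq p_k\ \text{ in }\{x\cdot e\ge\sigma't\}\qquad\text{for all }e\in\Sph,\ \sigma'>g_k(e).
\end{equation}
We finish by compactness, as in \cite[Proposition 4.2]{GR}. The boundary of $(1+\eps)S_k$ is disjoint from $S_k$, so it is covered by finitely many half-spaces $\{x\cdot e>\sigma'\}$ with $\sigma'>g_k(e)>0$. Dilations of ratio larger than $1$ map each of them into itself, so they cover $\R^N\setminus(1+\eps)S_k$. It remains to apply \eqref{eq:half} to each one.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower estimate in Theorem~\ref{th:compact}]
We again argue by induction on $k$. Choose a closed ball $\ol B_\rho\subset\frac\eps4S_1$ centred at the origin, and set
$$\Omega_0:=\Conv\Big((1-\eps)S_k\cup(1-\tfrac\eps2)S_{k-1}\Big),\qquad\Omega:=\Omega_0+\ol B_\rho.$$
The compact convex set $\Omega$ has a $C^1$ boundary and contains $(1-\eps)S_k$ in its interior. Moreover $\Omega\subset(1-\frac\eps4)S_k$.

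\smallskip\noindent
\emph{Step 1. If $\xi\in\partial\Omega$ has outer unit normal $\nu$ and $\xi\cdot\nu\ge\gamma_k(\nu)$, then $k\ge2$ and $\xi\in(1-\frac\eps4)S_{k-1}$.}

We have $\gamma_k(\nu)\le\xi\cdot\nu<g_k(\nu)$. Hence $h_{k-1}(\nu)=g_k(\nu)>0$, which forces $k\ge2$. The maximum of $x\cdot\nu$ over $(1-\eps)S_k$ is then at most $(1-\eps)h_{k-1}(\nu)$, which is less than its maximum over $(1-\frac\eps2)S_{k-1}$. So every maximiser of $x\cdot\nu$ over $\Omega_0$ belongs to $(1-\frac\eps2)S_{k-1}$. The point $\xi-\rho\nu$ is such a maximiser, and $\rho\nu\in\frac\eps4S_{k-1}$. This proves the assertion.

\smallskip\noindent
\emph{Step 2. Conclusion.}

Let $J(x):=\inf\{r>0\ |\ x\in r\Omega\}$. This function is positively homogeneous of degree one and of class $C^1$ away from the origin, and $\nabla J(\xi)=\nu/(\xi\cdot\nu)$ at a point $\xi\in\partial\Omega$ with outer unit normal $\nu$. Set
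$$E:=\{t>0,\ u<p_{k-1}-\delta\},\qquad\Phi(t,x):=t-J(x).$$
The maximum of $J$ over $(1-\eps)S_k$ is less than $1$, and $\delta$ can be arbitrarily small. So it suffices to show that $\Phi$ is bounded from above on $E$.

Suppose not. As $\Phi\le t$, we can take record points, with $v$ and $y$ as in \eqref{eq:v}. Since $u\to\ol p$ locally uniformly, $|x_n|\to+\infty$. Along a subsequence, $x_n/J(x_n)$ converges to some $\xi\in\partial\Omega$. Let $\nu$ be the outer unit normal at $\xi$, and $\sigma:=\xi\cdot\nu>0$. Because $\nabla J$ is continuous and homogeneous of degree zero, for fixed $(t,x)$,
$$\Phi(t_n+t,\ell_n+x)-\Phi(t_n,x_n)=t-J(x_n+x-y_n)+J(x_n)\ \longrightarrow\ t-\frac{(x-y)\cdot\nu}{\sigma}.$$
By \eqref{eq:record}, $v\ge p_{k-1}-\delta$ when $t\le0$ and $(x-y)\cdot\nu<\sigma(t-1)$. We also have $v\ge0$ and $v(0,y)\le p_{k-1}(y)-\delta$. Corollary~\ref{cor:liouville}$(ii)$, for the uppermost front of $\T_k^\nu$, therefore forces $\sigma\ge\gamma_k(\nu)$.

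By Step 1, $k\ge2$ and $\xi\in(1-\frac\eps4)S_{k-1}$. For large $n$ we have $J(x_n)\le t_n$, and hence $x_n\in(1-\frac\eps8)t_nS_{k-1}$. But $u\succeq p_{k-2}$ in $(1-\frac\eps8)tS_{k-1}$ by the induction hypothesis. This contradicts $(t_n,x_n)\in E$.
\end{proof}

\subsection{Identification of the Wulff shapes}

This last part follows the ideas of \cite[Section 5.2]{GR}.

\begin{proof}[Proof of Corollary~\ref{cor:wulff}]
We first check that
\begin{equation}\label{eq:Gamma}
\Gamma_k=\max\{\Gamma_{k-1},\gamma_k\}\qquad\text{for }1\le k\le M.
\end{equation}
Fix $e$. If $p_{k-1}$ is a platform of $\T_1^e$, the part of $\T_1^e$ below it is a terrace with positive speeds. By Theorem~\ref{th:unique} it is $\T_k^e$ up to shifts, so $\gamma_k(e)=\Gamma_k(e)\ge\Gamma_{k-1}(e)$. Otherwise $\Gamma_k(e)=\Gamma_{k-1}(e)$ is the speed of a front connecting some $a>p_{k-1}$ to some $b\le p_k$. One of the fronts of $\T_k^e$ connects a state $a'\not\le b$ to a state $b'\le b$. By Proposition~\ref{pro:two} its speed, and a fortiori $\gamma_k(e)$, is at most $\Gamma_k(e)$. This proves \eqref{eq:Gamma}.

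In case $(a)$, we have just seen that $\gamma_k=\Gamma_k$ for all $k$. If $h_{k-1}\le\Gamma_{k-1}$, then $g_k=\Gamma_k$ and so $h_k\le\Gamma_k$. The result follows by induction.

In case $(b)$, it is enough by \eqref{eq:Gamma} to show that $h_j=\Gamma_j$ for $0\le j\le M-1$. This holds for $j=0$. If it holds for $j-1$, then $g_j=\Gamma_j$ and $\Gamma_{j-1}\le h_j\le\Gamma_j$, so we only need $h_j\ge\gamma_j$. This is clear if $\gamma_j\le\Gamma_{j-1}$. Suppose instead that $\gamma_j>0$ and that $W_{\gamma_j}$ is of class $C^1$. Given $e$, let $\bar x$ maximise $x\cdot e$ over $W_{\gamma_j}\subset S_j$. By Lemma~\ref{lem:lsc}, the nonnegative function $\nu\mapsto\gamma_j(\nu)-\bar x\cdot\nu$ attains its minimum at some $e'\in\Sph$. This minimum is zero, since $\bar x$ is not interior to $W_{\gamma_j}$. Thus $e$ and $e'$ are both outer normals to $W_{\gamma_j}$ at $\bar x$. By regularity $e'=e$, whence $h_j(e)\ge\bar x\cdot e=\gamma_j(e)$.
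\end{proof}

\section{Discussion of the assumptions}\label{sec:discussion}

Theorems 2.1, 2.2 and 2.5 of \cite{GR} are contained in the results above, with no additional hypothesis. Theorem 2.7 of \cite{GR} asserts that the spreading shapes are the $W_{\Gamma_k}$ if the stable states are ordered, $\gamma_1>0$, and $W_{\gamma_j}$ is of class $C^1$ whenever $\gamma_j$ is everywhere positive. Corollary~\ref{cor:wulff}$(b)$ gives this assertion except in one situation: some $\gamma_j$, with $2\le j\le M-1$, is nonpositive in one direction and exceeds $\Gamma_{j-1}$ in another.

In that situation we do not prove that $S_k=W_{\Gamma_k}$. As far as we can see, the argument of \cite{GR} does not cover it either. In the notation of that paper, the proof of its Proposition 5.7 takes the support function of $\Conv(\underline W_{p_{k-1}}\cup\Upsilon_{p_k})$ to be $\max\{c[p_k],c_1^{p_k}\}$, which is our $\max\{\Gamma_k,\gamma_{k+1}\}$. When $\gamma_{k+1}$ is not everywhere positive, $\Upsilon_{p_k}=\{0\}$ by definition, and the support function is $\Gamma_k$. That step then amounts to the inequality $\gamma_{k+1}\le\Gamma_k$, which we have made explicit. The inequality is not evident, because a bistable speed can vanish in one direction and be arbitrarily large in another \cite{DG}. Theorem~\ref{th:compact} does apply in this situation, so the spreading shapes are the sets $S_k$ in any case. Only their equality with the $W_{\Gamma_k}$ is undecided.

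Finally, Theorems~\ref{th:unique} and~\ref{th:planar} allow the stable states to intersect. Assumption~\ref{ass:chain}, on the other hand, requires the platforms in all directions to belong to one ordered family. We have not determined the spreading shapes of compactly supported data when no such family exists.

\end{document}
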